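\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Global stability and interaction of travelling waves in the Porous-Fisher model with a moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Porous-Fisher model with a Stefan condition has infinitely steep travelling waves, which Fadai and Simpson described by formal asymptotics for small and large values of the Stefan parameter $\kappa$. We prove that these waves are globally attracting and find the rates of attraction. For every $\kappa>0$: (i) front-like solutions approach the wave at the optimal rate $e^{-t}$; (ii) compactly supported solutions split into two waves, whose edges move with speed $c-\Gamma e^{-\mu d}$ up to smaller terms, where $d$ is their separation, $\mu^2+c\mu=1$, and $\Gamma>0$ is independent of the initial data; (iii) the speed of every edge obeys a universal upper bound; and (iv) the wave speed $c$ lies between two algebraic functions of $\kappa$ that differ by less than $7\%$. Results (i)--(iii) hold for all diffusivities $u^n$ with $n\ge1$, and convergence is exponential for all $n>0$.
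\end{abstract}

\section{Introduction}

Invasion in ecology and cell biology is often modelled by travelling wave solutions of reaction-diffusion equations \cite{Murray}. The waves of the Fisher-KPP model, $u_t=u_{xx}+u(1-u)$, are positive everywhere, so they do not describe a population with a definite edge. Two models that do have an edge are well understood. The \textit{Porous-Fisher} model uses a diffusivity that vanishes with the density, and its compactly supported solutions converge to a sharp wave \cite{Biro,KR,DQZ,Garriz}. The \textit{Fisher-Stefan} model keeps linear diffusion and moves the edge by a Stefan condition. Its solutions either vanish or spread \cite{DuLin,DuLou}, and in the second case the edge lies at $ct+\mathrm{const}+o(1)$ \cite{DMZ}. See \cite{Bui} for the stability of its waves and \cite{LZ} for higher dimensions.

Fadai and Simpson \cite{FS} combined the two mechanisms in the \textit{Porous-Fisher-Stefan} model. They found waves with speeds $c<1/\sqrt2$ and infinite slope at the edge, and derived formal approximations of $c(\kappa)$, recommended for $\kappa<2$ and $\kappa>20$. Their evidence that time-dependent solutions approach these waves was numerical. Fadai \cite{Fadai} extended the expansions to other diffusivities and reactions. Simpson, Rahman and Tam \cite{SRT} studied transverse perturbations by linear analysis and simulation. Falc\'o, Crossley, Conte and Lorenzi \cite{Falco} obtained variational lower bounds on $c$, using the method of Benguria and Depassier \cite{BD}. We know of no convergence theorem for this model. The theorems cited above do not apply to it, since the equation degenerates at the same point where the Stefan condition forces the slope to be infinite.

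In this work, we prove that solutions with arbitrarily large deviations from the wave converge to it exponentially, for every $\kappa>0$ and every diffusivity $u^n$ with $n>0$. For $n\ge1$, which includes the original model, we obtain optimal rates and the leading correction to the position of the edges of a compactly supported solution. We also enclose $c(\kappa)$ between closed-form bounds that cover the intermediate range of $\kappa$.

The proofs compare fluxes at equal densities. This idea appears in the phase plane method of Fife and McLeod \cite{FM}, and the difference of fluxes that we estimate is the analogue of the shape defect function of An, Henderson and Ryzhik \cite{AHR1,AHR2}. Exponentially weak interaction of fronts is familiar for semilinear equations \cite{CP,Ei}. What makes the present problem tractable is that the Stefan condition becomes a homogeneous Robin condition for the defect, and that rescaled waves give barriers that respect this condition.

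\section{Convergence to travelling waves in the Porous-Fisher-Stefan model}

Fix $n>0$ and $\kappa>0$; the model of \cite{FS} has $n=1$. We write
\[
D=u^n,\quad f=u(1-u),\quad g=Df,\quad \Phi=\frac{u^{n+1}}{n+1},\quad w=1-u,\quad q=-\partial_x\Phi(u),
\]
so that $q$ is the flux. The model is
\begin{align}
&u_t=(Du_x)_x+f(u),\qquad L_-(t)<x<L_+(t),\label{pde}\\
&u=0,\qquad L_\pm'(t)=\kappa q\qquad\text{at }x=L_\pm(t).\label{bc}
\end{align}
The initial density $u_0:\mathbb R\to[0,1]$ is assumed to have $\Phi(u_0)$ Lipschitz, and $I=\{u_0>0\}$ is an interval containing $0$, with right endpoint $L_0<\infty$. We call $u_0$ \textit{localised} if $I$ is bounded. We call it \textit{front-like} if $I=(-\infty,L_0)$ and $\liminf_{x\to-\infty}u_0>0$, and then $L_-\equiv-\infty$. Solutions are understood in the usual weak sense for Stefan problems, which includes classical solutions (Appendix A).

For a decreasing travelling wave $u=U(x-ct)$ with $U(-\infty)=1$ and $U(0)=0$, the flux is a function $J(u)$ of the density, and
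\begin{equation}\label{J}
J'=c-\frac gJ,\qquad J>0\ \text{ on }[0,1),\qquad J(0)=\frac c\kappa,\qquad J(1)=0.
\end{equation}
The profile is recovered from $Z(U(z))=-z$, where $Z(u)=\int_0^uD/J$. In particular, $U(z)\sim[(n+1)c|z|/\kappa]^{1/(n+1)}$ at the edge.

\begin{theorem}\label{T1}
Problem \eqref{J} has exactly one solution $(c,J)$, and $c<1/\sqrt2$ if $n\ge1$. If $n=1$, then for all $\kappa>0$,
\begin{equation}\label{bounds}
\frac{\kappa}{\sqrt{\kappa^2+4\kappa+6+\kappa\sqrt{\kappa^2+16\kappa+24}}}\le c\le\frac{\kappa}{\sqrt{2(\kappa+1)(\kappa+3)}},
\end{equation}
and the ratio of the upper to the lower bound is less than $1.07$.
\end{theorem}

The long-time behaviour involves the constants
\[
\mu=\frac{\sqrt{c^2+4}-c}{2},\qquad \lambda=2\mu c=2-2\mu^2,\qquad \nu=\min\Big\{1,\frac{2n}{n+1}\Big\},\qquad k=\frac{n+3}2,
\]
and the constant $B>0$ in the tail $1-U(z)=Be^{\mu z}(1+O(e^{\mu z}))$. Since $\lambda<1$ exactly when $c<1/\sqrt2$, \textit{the inequality $\lambda<\nu=1$ holds for all $\kappa$ when $n\ge1$}. For $n<1$, the inequality $\lambda<\nu$ holds at least for $\kappa\le\nu/2$, because $J(0)^2<2\int_0^1g<1$ gives $c<\kappa$. Define
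\[
\cL\vartheta=D^{-1}\big[J^2\vartheta''-g\vartheta'+(g'+2JJ'')\vartheta\big].
\]
When $\lambda<\nu$, Lemma \ref{L1} shows that the linear problem
\begin{equation}\label{j}
\cL j=-\lambda j,\qquad j'(0)=\kappa j(0),\qquad \lim_{u\to1^-}(1-u)j(u)=1
\end{equation}
has a unique solution, which is positive. We set
\[
\Gamma=2\kappa\mu B^2j(0)>0.
\]
Finally, let $\Delta_\pm(t)$ be the supremum of $|u(x,t)-U(\pm(x-L_\pm(t)))|$ over $x$ between $0$ and $L_\pm(t)$.

\begin{theorem}\label{T2}
For every front-like or localised $u_0$, problem \eqref{pde}--\eqref{bc} has a unique global weak solution. Each finite edge is Lipschitz and satisfies
\begin{equation}\label{limit}
0\le\pm L_\pm'(t)\le c\,(1-e^{-\nu t})^{-(n+3)/2}\qquad\text{for a.e. }t>0.
\end{equation}
There are constants $x_\pm$ such that the following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] If $u_0$ is front-like, then
\[
|L_+(t)-ct-x_+|+\sup_{x\le L_+(t)}|u(x,t)-U(x-L_+(t))|=O(e^{-\nu t}).
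\]
For $n\ge1$, the exponent $\nu=1$ in this estimate is optimal.
\item[(b)] If $u_0$ is localised, then $|{\pm L_\pm(t)}-ct-x_\pm|+\Delta_\pm(t)=O(e^{-\sigma t})$ for every $\sigma<\min\{\nu,\mu c\}$.
\item[(c)] If $u_0$ is localised and $\lambda<\nu$, in particular if $n\ge1$, then $\Delta_\pm(t)\asymp e^{-\mu ct}$, and for some $\delta>0$,
\begin{align}
\pm L_\pm'(t)&=c-\Gamma e^{-\mu(L_+(t)-L_-(t))}\big(1+O(e^{-\delta t})\big)\qquad\text{for a.e. }t,\label{law}\\
\pm L_\pm(t)&=ct+x_\pm+\frac{\Gamma}{2\mu c}\,e^{-\mu(x_++x_-)}e^{-2\mu ct}\big(1+O(e^{-\delta t})\big).\label{pos}
\end{align}
\end{enumerate}
\end{theorem}

\subsection{Travelling wave solutions for all $\kappa$}

We first prove Theorem \ref{T1}. Existence and uniqueness follow from the standard shooting argument for semi-waves (compare \cite{DuLou}). Consider the orbit of $\dot u=J$, $\dot J=cJ-g(u)$ starting at $(0,c/\kappa)$. For small $c$ it crosses $J=0$ at some $u<1$, because $J^2/2\le O(c^2)-\int_0^ug$. For $c^2>\kappa$, $J$ increases and the orbit crosses $u=1$. Both conditions are open in $c$, so for some $c$ the orbit tends to the saddle $(1,0)$. If two solutions had $c_1>c_2$, then $J_1-J_2$ would be positive and increasing, contradicting $J_1(1)=J_2(1)$.

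The stable manifold of the saddle is analytic, so $J$ is analytic on $(0,1]$, with $J=\mu w+O(w^2)$. This gives the tail of $U$. Also $J'(0)=c$ and $|J''|\le CD$. For $n=1$ and $c=1/\sqrt2$, the differential equation in \eqref{J} is solved by $uw/\sqrt2$. If $n\ge1$ and $c\ge1/\sqrt2$, then $J-uw/\sqrt2$ is positive and increasing, which is again impossible.

Now let $n=1$. For $\beta\ge0$, consider the trial flux
\[
K=wQ,\qquad Q=R-\frac c3>0,\qquad R=\sqrt{\beta+\tfrac12\big(u+\tfrac13\big)^2}.
\]
Direct calculation gives $KK'-cK+g=-wH$, where
\[
H=Q^2+cQ-u^2-wQQ'=\beta-\frac{1+2c^2}9+\frac{c}{3R}\Big(\beta+\frac{2u}3+\frac29\Big),\qquad H'=\frac{c\beta w}{6R^3}\ge0.
\]
Hence
\[
(J-K)'=\frac{g}{JK}(J-K)+\frac{wH}{K}.
\]
Since $J(1)=K(1)$, it follows that $J\ge K$ if $H\le0$ on $[0,1]$, and $J\le K$ if $H\ge0$. Write $\ell=1/\kappa$, so that $J(0)=c\ell$.

First choose $\beta$ so that $R(0)^2+2cR(0)/3=1/6$. This choice has $\beta>0$ because $c<1/\sqrt2$. It gives $H(0)=0$, so $H\ge0$ and $c\ell\le Q(0)$. Therefore $c^2(\ell+\frac13)(\ell+1)\le\frac16$.

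Next choose $\beta=(\mu-c)^2/9$. Then $Q(1)=\mu$ and $H(1)=0$, so $H\le0$ and
\[
c^2(1+3\ell)^2\ge\tfrac12+(\mu-c)^2.
\]
With $m=\mu/c$ we have $c^{-2}=m^2+m$, and the last inequality becomes $m^2-m\le4\ell+6\ell^2$. The two choices together give
\[
2+8\ell+6\ell^2\le c^{-2}\le1+4\ell+6\ell^2+\sqrt{1+16\ell+24\ell^2},
\]
which is \eqref{bounds}. The right side is less than $8/7$ times the left side, since
\[
(9+36\ell+6\ell^2)^2-49(1+16\ell+24\ell^2)\ge32-136\ell+228\ell^2>0.
\]
As $\sqrt{8/7}<1.07$, this proves Theorem \ref{T1}. Both bounds have the limiting forms $\kappa/\sqrt6$ and $1/\sqrt2$ found in \cite{FS}.

\subsection{Comparison of fluxes}

Our barriers are the rescaled fluxes
\[
J_a(u)=a^kJ(u/a),\qquad 0\le u\le a.
\]
They satisfy $J_aJ_a'+u^{n+1}(a-u)=ca^{k-1}J_a$, so they describe waves with carrying capacity $a$. For a function $\theta(u,t)$, define
\[
N[\theta]=D\theta_t-\theta^2\theta_{uu}-g'\theta+g\theta_u .
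\]
Differentiating \eqref{J} gives $N[J]=0$. The same calculation for $J_a$, with $a=a(t)$, gives
\begin{equation}\label{NJ}
N[J_a]=Da^k\Big[\frac{a'}a\,j_1\Big(\frac ua\Big)+(a-1)\,j_2\Big(\frac ua\Big)\Big],\qquad j_1=kJ-uJ',\quad j_2=(n+1)J-uJ'.
\end{equation}

\begin{lemma}\label{L1}
On $[0,1]$ we have $J-uJ'>0$ and $j_2\ge\nu j_1>0$. Moreover,
\[
\cL j_1=-j_2,\qquad \kappa j_1(0)-j_1'(0)=c,\qquad |j_1''|\le CD.
\]
If $\lambda<\nu$, then \eqref{j} has a unique solution. It is positive on $[0,1)$ and satisfies $j=w^{-1}(1+O(w))$ and $|j''|\le CDj/w^2$.
\end{lemma}

\begin{proof}
Let $y=J-uJ'$ and $\omega=\exp(-\int_0^ug/J^2)$. From $N[J]=0$,
\[
(\omega y)'=\omega J^{-1}u^{n+1}\big(n-(n+1)u\big).
\]
Thus $\omega y$ first increases and then decreases. Since $y(0)>0$ and $y(1)=\mu>0$, we have $y>0$ throughout. The inequalities for $j_1=\frac{n+1}2J+y$ and $j_2=nJ+y$ follow. Differentiating \eqref{NJ} with respect to a constant $a$ at $a=1$ gives $\cL j_1=-j_2$, and this equation bounds $j_1''$ near $u=0$. Also $\kappa j_1(0)=kc$ and $j_1'(0)=(k-1)c$.

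Let $j$ solve $\cL j=-\lambda j$ with $j(0)=1$ and $j'(0)=\kappa$. The weighted Wronskian $\omega(j'j_1-jj_1')$ equals $c$ at $u=0$. Its derivative is $\omega DJ^{-2}j\,(j_2-\lambda j_1)$, which is positive while $j>0$. Hence $j/j_1$ increases, and $j$ is bounded below by a positive constant.

The point $u=1$ is a regular singular point. The exponents $r$ of $w$ satisfy $\mu^2r(r-1)+r-1+\lambda=0$, so they are $-1$ and $(1-\lambda)/\mu^2\in(0,1)$. Since $j$ does not tend to zero, its coefficient of $w^{-1}$ is positive, and we can normalise it to $1$. The bounds follow from the Frobenius expansions near $u=1$ and from the equation near $u=0$.
\end{proof}

To avoid the degeneracy, we replace \eqref{bc} by
\begin{equation}\label{bce}
u=\eps,\qquad L_\pm'=\kappa_\eps q\quad\text{at }x=L_\pm,\qquad\text{where }\kappa_\eps=c/J(\eps)=\kappa+O(\eps).
\end{equation}
The choice of $\kappa_\eps$ makes $U$, cut off at height $\eps$, an exact travelling wave. Problem \eqref{pde}, \eqref{bce} is uniformly parabolic and has a smooth solution, with $\eps\le u\le1$ and advancing edges (Appendix A). \textit{For the rest of Section 2, $u$ denotes this solution. All constants and all limits as $t\to\infty$ are uniform in small $\eps$.} We let $\eps\to0$ in Appendix A.

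Differentiating \eqref{pde} gives $q_t=(Dq_x)_x+g'q/D$. At $x=L_+$ we have $u_t=-L_+'u_x$, and so $Dq_x=g-\kappa_\eps q^2$. Consequently, $P=q-\theta(u,t)$ satisfies
\begin{align}
P_t-(DP_x)_x-D^{-1}\big[g'+(q+\theta)\theta_{uu}\big]P&=-N[\theta]/D,\label{P1}\\
DP_x+\big[\kappa_\eps(q+\theta)-\theta_u\big]P&=-b[\theta]\qquad\text{at }x=L_+,\label{P2}
\end{align}
where $b[\theta]=\kappa_\eps\theta^2-\theta\theta_u-g$, evaluated at $u=\eps$. For fixed $\eps$, this is a linear Robin problem with bounded coefficients, and the maximum principle applies. For our barriers,
\begin{equation}\label{bJ}
b[J_a]=ca^{k-1}J_a(\eps)\Big[\frac{aJ(\eps/a)}{J(\eps)}-1\Big]+(a-1)\eps^{n+1}.
\end{equation}
Since $J-uJ'>0$, the function $aJ(\eps/a)$ increases with $a$. Thus $b[J_a]$ has the sign of $a-1$.

\begin{lemma}\label{L2}
The flux is bounded, and $|q|\le J_{A(t)}(u)$ for $t>0$, where $A(t)=(1-e^{-\nu t})^{-1}$.
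\end{lemma}

\begin{proof}
Let $a'=\nu a(1-a)$, with $a(0)>1$ so large that $|q|\le J_{a(0)}(u)$ initially. By \eqref{NJ}, \eqref{bJ} and Lemma \ref{L1}, we have $N[J_a]\ge0$ and $b[J_a]\ge0$. At a left edge, $q\le0$. Hence \eqref{P1}--\eqref{P2} give $q\le J_{a(t)}(u)$, and reversing $x$ gives the same bound for $-q$. Finally, $a(t)\le A(t)$ and $\partial_aJ_a=a^{k-1}j_1(u/a)>0$.
\end{proof}

At the edges, Lemma \ref{L2} gives $|L_\pm'|\le\kappa_\eps J_A(\eps)$, which becomes \eqref{limit} as $\eps\to0$. A lower bound on $q$ requires some preparation. We use a finite-wave subsolution as in \cite{DuLou}, Alexandrov reflection, and an estimate of Aronson--B\'enilan type \cite{AB}.

\begin{lemma}\label{L3}
\textup{(i)} There are $M,c_0>0$ such that $u\ge M$ for $|x|\le c_0t$, and for all $x\le c_0t$ in the front-like case. Moreover, $u\to1$ uniformly on $\bar I$.

\textup{(ii)} $q\ge0$ for $L_0\le x\le L_+(t)$.

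\textup{(iii)} $q_x\le1+1/n$ for $t\ge1$.
\end{lemma}

\begin{proof}
(i) Let $W=M$ for $z\le0$. For $z>0$, let $W$ solve $(D(W)W')'+c_0W'+f(W)=0$ with $W(0)=M$ and $W'(0)=0$. When $c_0=0$, it reaches zero with positive flux at
\[
z=\int_0^MD(u)\Big(2\int_u^Mg\Big)^{-1/2}du=O(M^{n/2}).
\]
Fix $M$ so small that $W(|x|)$ lies strictly below $u_0$ on its support. In the variable $\zeta=\int dz/D(W)$, the equation is the regular equation $W_{\zeta\zeta}+c_0W_\zeta+g(W)=0$. By continuity, these properties persist for small $c_0>0$, and the flux at the edge exceeds $c_0/\kappa$. Then $W(|x|-c_0t)$, cut off at height $\eps$, is a subsolution of \eqref{pde}, \eqref{bce}. In the front-like case, we choose $M$ so that all its leftward translates also lie below $u_0$. This proves the lower bound.

Take any sequences $\eps_i$, $x_i\in\bar I$ and $t_i\to\infty$. By interior estimates, a subsequence of the solutions, recentred at $(x_i,t_i)$, converges to an entire solution of \eqref{pde} with $M\le u\le1$. Comparison with solutions of $a'=f(a)$ shows that this limit equals $1$.

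(ii) Fix $y>L_0$. The function $u(2y-x,t)$ solves the same problem in $x>y$ and agrees with $u$ at $x=y$. When $L_+$ reaches $y$, the part of the domain of $u$ in $x>y$ is empty. By comparison, $u(x,t)\le u(2y-x,t)$ for $x>y$ from then on, so $q(y,t)\ge0$.

(iii) The function $r=u_t/u$ is nonnegative at the edges and satisfies
\[
r_t=u^nr_{xx}+2(n+1)u^{n-1}u_xr_x+nr^2-(nw+u)r.
\]
The function $-1/(nt)$ is a subsolution, so $r\ge-1/(nt)$. Now use $q_x=f-ur$.
\end{proof}

\subsection{Convergence to the travelling wave}

Define the flux defect and its size by
\[
p=q-J(u),\qquad \rho(t)=\sup\{|p(x,t)|:\ L_-(0)<x\le L_+(t)\}.
\]
By \eqref{bce}, $L_+'-c=\kappa_\eps p(L_+,t)$. We also write $X_\pm=\pm L_\pm+Z(\eps)$, so that $U(x-X_+)$ equals $\eps$ at $x=L_+$.

\begin{lemma}\label{L4}
We have $\rho(t)\to0$. If $w\le Ce^{-\sigma t}$ on $\bar I$ for some $\sigma\in(0,\nu]$, then $\rho=O(e^{-\sigma t})$.
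\end{lemma}

\begin{proof}
Choose $T_0\ge1$ with $c_0T_0\ge L_0$. Since $L_+(T_0)\le C$ and $L_+(t)\ge c_0t$, there is a fixed $T_1$, and for each $\eps$ a time $t_\eps\in[T_0,T_1]$, such that $L_+'(t_\eps)\ge c_0/2$. By Lemma \ref{L3}(iii), there are fixed $q_0,d_0>0$ such that $q\ge q_0$ on $[L_+-d_0,L_+]$ at this time. Hence $\Phi(u)\ge q_0d_0$ at $x=L_+-d_0$. By Lemma \ref{L3}(ii), $q\ge q_0$ at every $x\ge L_0$ where $\Phi(u)<q_0d_0$. We can therefore fix $a_0\in(0,M)$ such that
\[
q\ge J_{a_0}(u)\qquad\text{when } t=t_\eps,\ x\ge L_0,\ u\le a_0.
\]

By Lemma \ref{L3}(i), there is a continuous, piecewise smooth function $a(t)$, independent of $\eps$, with
\[
a=a_0\ \text{ on }[T_0,T_1],\qquad 0\le a'\le\nu a(1-a),\qquad a(t)<u(L_0,t),\qquad a(t)\to1.
\]
If $w\le Ce^{-\sigma t}$ on $\bar I$, we take $a$ constant until a sufficiently late time and $a'=\sigma a(1-a)$ afterwards. In that case $1-a=O(e^{-\sigma t})$.

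Now $N[J_a]\le0$ and $b[J_a]\le0$. Apply the maximum principle to $q-J_a(u)$ on the set $\{t>t_\eps,\ x>L_0,\ u<a(t)\}$. Its closure does not meet $x=L_0$, and where $u=a(t)$ we have $q\ge0=J_a(u)$. Thus $q\ge J_a(u)$ on this set.

Together with Lemma \ref{L2}, this gives $|p|\le C(1-a+e^{-\nu t})$ wherever $x\ge L_0$ and $u\le a$. At all other points we use
\[
|p|\le J_A(u)+J(u)\le C(w+e^{-\nu t}).
\]
At those points, either $w\le1-a$ or $x\in\bar I$, so both claims follow.
\end{proof}

\begin{lemma}\label{L5}
For large $t$, $|u-U(x-X_+)|\le C\rho(t)$ for $L_-(0)<x\le L_+(t)$.
\end{lemma}

\begin{proof}
Write $\hat U=U(x-X_+)$. Choose $u_*<1$ with $J'\le-\mu/2$ on $[u_*,1]$, and choose $z_*>0$ with $U(-z_*)>u_*$. We have
\[
\partial_x\big[Z(u)-Z(\hat U)\big]=-p/J(u),\qquad Z(\hat U)=X_+-x,
\]
and $u=\hat U$ at $L_+$. Since $J$ is bounded below on compact subsets of $[0,1)$, a continuity argument gives $|Z(u)-Z(\hat U)|\le C\rho\,Z(\hat U)$ on $[L_+-z_*,L_+]$ once $\rho$ is small. The derivative of $\log Z$ is bounded below on the relevant range of densities, so $|u-\hat U|\le C\rho$ on this interval.

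Further to the left, $u$ stays above $u_*$, because $q>0$ whenever $u=u_*$. There $Y=\Phi(u)-\Phi(\hat U)$ satisfies
\[
-Y_x=J(u)-J(\hat U)+p=-\alpha(x)Y+p,\qquad \alpha\ge\mu/2.
\]
Integrating towards the left gives $|Y|\le C\rho$.
\end{proof}

To find rates, we take $\theta=J$ in \eqref{P1}--\eqref{P2}. Since $N[J]=b[J]=0$, we obtain the homogeneous problem
\begin{align*}
\cM p&:=p_t-(Dp_x)_x-D^{-1}\big[g'+(q+J)J''\big]p=0,\\
\cB p&:=Dp_x+(\kappa_\eps q+g/J)\,p=0\qquad\text{at }x=L_+.
\end{align*}
We regard $\cM$ and $\cB$ as linear operators whose coefficients are evaluated along the solution. On a function $\vartheta(u)$ they act by
\begin{equation}\label{act}
\cM\vartheta=-\cL\vartheta-\frac pD\big[(q+J)\vartheta''+J''\vartheta\big],\qquad
\cB\vartheta=q(\kappa_\eps\vartheta-\vartheta')+\frac gJ\,\vartheta .
\end{equation}
By Lemmas \ref{L1} and \ref{L4}, for large $t$,
\begin{equation}\label{j1}
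\cM j_1\ge(\nu-C\rho)j_1\quad\text{for }x>L_-(0),\qquad \cB j_1\ge\frac{c^2}{2\kappa}.
\end{equation}

\paragraph{Front-like data.} By \eqref{j1}, $\exp(-\nu t+C\int_T^t\rho)\,j_1(u)$ is a supersolution for $t\ge T$, if $T$ is large. Hence
\[
\rho(t)\le C\exp\Big(-\nu t+C\int_T^t\rho\Big).
\]
Since $\rho\to0$, this first shows that $\rho=O(e^{-\nu t/2})$, and then that $\rho=O(e^{-\nu t})$. Integrating $|X_+'-c|\le C\rho$ and using Lemma \ref{L5} gives the estimate in Theorem \ref{T2}(a).

For optimality, let $u_0\to u_\infty\in(0,1)$ as $x\to-\infty$. Leftward translates of the solution converge to the spatially constant solution with initial value $u_\infty$. The supremum in (a) is therefore at least
\[
\frac{1-u_\infty}{1-u_\infty+u_\infty e^t}\ge(1-u_\infty)e^{-t}.
\]

\paragraph{Localised data.} Lemmas \ref{L4} and \ref{L5}, and their mirror images, give $X_\pm'\to c$. They also give $u\to1$ uniformly on $|x|\le c't$, for each $c'<c$. The function $v=\Phi(1)-\Phi(u)=w+O(w^2)$ satisfies $v_x=q$ and
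\begin{equation}\label{v}
\cP v:=v_t-Dv_{xx}+(g/v)\,v=0,\qquad D=1+O(w),\quad g/v=1+O(w).
\end{equation}
Since $\mu^2+\mu c=1$, the function $e^{-\mu c't}\cosh\mu x$ is a supersolution of $\cP$ on $|x|\le c't$ for large $t$. It is at least $1/2$ at $|x|=c't$. Hence $w\le Ce^{-\mu c't}$ on $\bar I$. By Lemmas \ref{L4} and \ref{L5},
\begin{equation}\label{rough}
\rho(t)+|X_+-ct-x_+|+\sup_{0\le x\le L_+}|u-U(x-X_+)|=O(e^{-\sigma t}),\qquad \sigma<\min\{\nu,\mu c\},
\end{equation}
and similarly on the left. This gives Theorem \ref{T2}(b). At this stage, the constants $x_\pm$ depend on $\eps$ and are bounded uniformly.

\subsection{Interaction of the two fronts}

Assume now that $u_0$ is localised and $\lambda<\nu$. Then \eqref{rough} holds for every $\sigma<\mu c$. We first determine $p$ between the fronts, and then carry this information to the edge.

\paragraph{Between the fronts.} The tails of the two waves are
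\[
E_\pm=Be^{\mu(\pm x-ct-x_\pm)},\qquad E=E_++E_-,
\]
and both solve $E_t=E_{xx}-E$. By \eqref{rough} with $\sigma=3\mu c/4$,
\[
w=O(e^{-\mu ct/2})\ \text{ for }|x|\le ct/2,\qquad v=E\big(1+O(e^{-\mu ct/4})\big)\ \text{ at }|x|=ct/2.
\]
In particular, $\cP E=O(e^{-\mu ct/2})E$ in this region. Fix $\gamma>0$ with $\gamma(\mu+c/2)\le\mu c/4$, and let
\[
F=e^{-\mu(c+\gamma)t}\cosh\big((\mu-\gamma)x\big).
\]
Then $F_t-F_{xx}+F=\gamma(\mu-\gamma)F$, so $\cP F\ge\frac12\gamma(\mu-\gamma)F$ for large $t$. Also,
\[
F/E\asymp e^{-\gamma(\mu t+|x|)}\ge e^{-\mu ct/4}\qquad\text{for }|x|\le ct/2.
\]
The maximum principle therefore gives $|v-E|\le CF$. Applying the interior gradient estimate to $v-E$ on unit cylinders, we obtain
\begin{equation}\label{bulk}
|v-E|+|v_x-E_x|\le Ce^{-\mu\gamma t}E\qquad\text{for }|x|\le ct/4.
\end{equation}

It follows that $w=O(e^{-\mu ct})$ on $\bar I$, so Lemmas \ref{L4} and \ref{L5} give \eqref{rough} with $\sigma=\mu c$. On the other hand, \eqref{bulk} shows that $U(-X_+)-u(0,t)\sim E_-(0,t)$. Hence $\Delta_+\asymp e^{-\mu ct}$ in the limit $\eps\to0$, and likewise for $\Delta_-$.

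Since $J(u)=\mu v+O(v^2)$, \eqref{bulk} also gives
\[
p=v_x-J(u)=-2\mu E_-+O(e^{-\mu\gamma t}E).
\]
On the line $x=\gamma t/4$ we have $E_-/E_+\asymp e^{-\mu\gamma t/2}$. On this line, therefore, $p=-2\mu E_-$ and $w=E_+$, each with relative error $O(e^{-\mu\gamma t/2})$. Using $j=w^{-1}(1+O(w))$, we conclude that
\begin{equation}\label{match}
p=-\eta(t)j(u)\big(1+O(e^{-\mu\gamma t/2})\big)\qquad\text{at }x=\gamma t/4,
\end{equation}
where
\[
\eta(t)=2\mu E_+E_-=2\mu B^2e^{-\mu(x_++x_-)}e^{-\lambda t}.
\]

\paragraph{Up to the edge.} Consider the region $\gamma t/4\le x\le L_+(t)$, $t\ge T$, with $T$ large, and set $\delta_0=\mu\gamma/8$. By \eqref{rough}, in this region,
\[
w\ge C^{-1}e^{-\mu(c-\gamma/4)t},\qquad |p|\le Ce^{-\delta_0t}w.
\]
Thus $|q+J|\le Cw$, and \eqref{act}, \eqref{j} and Lemma \ref{L1} give
\begin{equation}\label{Mj}
\cM j=\big(\lambda+O(e^{-\delta_0t})\big)j,\qquad \cB j=O(\eps).
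\end{equation}
The remainder $\pi=p+\eta j(u)$ therefore satisfies
\begin{equation}\label{rem}
|\cM\pi|\le Ce^{-\delta_0t}\eta j,\qquad |\cB\pi|\le C\eps\eta,\qquad |\pi|\le Ce^{-\delta_0t}\eta j\ \text{ at }x=\gamma t/4,
\end{equation}
where the last bound comes from \eqref{match}.

To bound $\pi$, we need a supersolution that decays faster than $\eta$ but is almost as large as $j$ in the tail. Fix $s\in(0,1)$ so small that $\delta:=s(\nu-\lambda)/2$ satisfies $\delta+s\mu c\le\delta_0$, and set
\[
\Xi=j^{1-s}j_1^{\,s},\qquad G=e^{-(\lambda+\delta)t}\,\Xi(u).
\]
Direct differentiation gives
\[
\frac{\cM\Xi}{\Xi}=(1-s)\frac{\cM j}{j}+s\frac{\cM j_1}{j_1}+s(1-s)D\Big(\partial_x\log\frac j{j_1}\Big)^2,\qquad
\frac{\cB\Xi}{\Xi}=(1-s)\frac{\cB j}j+s\frac{\cB j_1}{j_1}.
\]
By \eqref{j1} and \eqref{Mj}, $\cM G\ge\delta G/2$ and $\cB G\ge0$ for large $T$ and small $\eps$. Moreover, $\Xi/j\asymp w^s\ge C^{-1}e^{-s\mu ct}$, so
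\[
G\ge C^{-1}e^{-\delta_0t}\eta j.
\]
Since $\lambda<\nu$, \eqref{j1} also gives $\cM(\eta j_1)\ge0$ and $\cB(\eta j_1)\ge c^2\eta/(2\kappa)$.

A large multiple of $G+\eps\eta j_1$ thus dominates all three errors in \eqref{rem}, and it dominates $|\pi|$ at $t=T$. By the maximum principle, $|\pi|\le C(G+\eps\eta j_1)$ throughout the region. Evaluating this at the edge, where $L_+'-c=\kappa_\eps p$, yields
\begin{equation}\label{final}
L_+'=c-\Gamma e^{-\mu(x_++x_-)}e^{-\lambda t}+O\big(e^{-(\lambda+\delta)t}+\eps e^{-\lambda t}\big).
\end{equation}
The same formula holds for $-L_-'$ by symmetry. Integrating \eqref{final} and letting $\eps\to0$ gives \eqref{pos}. Since $L_+-L_-=2ct+x_++x_-+O(e^{-\lambda t})$ in the limit, it also gives \eqref{law}. Together with Appendix A, this proves Theorem \ref{T2}.

\section{Conclusions}

In this work, we have shown that the infinitely steep waves of \cite{FS} attract all front-like and localised solutions of the Porous-Fisher-Stefan model, for every $\kappa>0$. In particular, extinction never occurs. For $n\ge1$, a single front relaxes at the rate $e^{-t}$ set by the logistic kinetics. A localised population relaxes more slowly, because each front feels the tail of the other. Its profile converges at the rate $e^{-\mu ct}$, its edges converge at the rate $e^{-2\mu ct}$, and the edge speeds approach $c$ from below according to \eqref{law}. For $n=1$, the speed itself is enclosed by \eqref{bounds} for all $\kappa$.

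Some questions remain. For $0<n<1$, we do not claim that the exponent $\nu$ is optimal, and we prove the interaction law only when $2\mu c<\nu$. For front-like data, the optimality in Theorem \ref{T2}(a) comes from the profile, and the edge alone may converge faster. It would also be of interest to extend the flux comparison to curved fronts.

\appendix
\section{Approximation of the Porous-Fisher-Stefan model}

A \textit{weak solution} of \eqref{pde}--\eqref{bc} consists of continuous edges $L_\pm$ and a continuous function $0\le u\le1$ that vanishes outside $(L_-,L_+)$, with $q\in L^2_{\rm loc}(\mathbb R\times[0,\infty))$. We require that the enthalpy $h=u+\kappa^{-1}\mathbf 1_{(L_-,L_+)}$ satisfy
\[
h_t+q_x=f(u),\qquad h(\cdot,0)=u_0+\kappa^{-1}\mathbf 1_I,
\]
in the sense of distributions. For a classical solution, the jump condition in this equation is \eqref{bc}.

\paragraph{Uniqueness.} We use Kato's inequality \cite{Otto,Carrillo}. Let $\Psi$ be nondecreasing and Lipschitz, and let $h_1,h_2$ be bounded weak solutions of $\partial_th_i=\partial_{xx}\Psi(h_i)+F_i$, with $F_i$ bounded and $\partial_x\Psi(h_i)\in L^2_{\rm loc}$. Then
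\[
\partial_t|h_1-h_2|\le\partial_{xx}|\Psi(h_1)-\Psi(h_2)|+|F_1-F_2|
\]
in the sense of distributions, including the initial values. In our case, $u=(h-1/\kappa)_+$, so $\Phi(u)$ and $f(u)$ are Lipschitz functions of $h$. Testing with $e^{-\sqrt{1+x^2}}$ and applying Gronwall's inequality shows that $h$ is unique. It determines both $u$ and $L_\pm$.

\paragraph{The regularised problem.} Choose smooth, compatible data $u_0^\eps$ on $\bar I$, with bounded derivatives, equal to $\eps$ at the finite endpoints and satisfying $\eps<u_0^\eps\le1$ inside. We choose them so that $u_0^\eps\to u_0$ uniformly and $\Phi(u_0^\eps)$ is Lipschitz uniformly in $\eps$.

Problem \eqref{pde}, \eqref{bce} is a one-phase Stefan problem for a uniformly parabolic quasilinear equation. The classical theory \cite{LSU,FP,Schaeffer} gives a local solution, smooth for $t>0$, which continues as long as $u$ and $u_x$ remain bounded. The maximum principle gives $\eps\le u\le1$, and the Hopf lemma gives $\pm L_\pm'>0$. Lemma \ref{L2}, which holds on the interval of existence, bounds $u_x$. The solution is therefore global.

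\paragraph{The limit $\eps\to0$.} Extend $u^\eps$ by $\eps$ outside its domain. By Lemma \ref{L2}, $L_\pm^\eps$ is uniformly Lipschitz in $t$, and $\Phi(u^\eps)$ is uniformly Lipschitz in $x$. The function $h^\eps=u^\eps-\eps+\kappa_\eps^{-1}\mathbf 1_{(L_-^\eps,L_+^\eps)}$ satisfies
\[
h_t^\eps+q_x^\eps=f(u^\eps)\mathbf 1_{(L_-^\eps,L_+^\eps)}.
\]
Hence integrals of $u^\eps$ over bounded intervals are uniformly Lipschitz in $t$. Together with the spatial bound, this makes $u^\eps$ equicontinuous. Along a subsequence, $u^\eps$ and $L_\pm^\eps$ converge locally uniformly, and the limit is a weak solution. By uniqueness, the whole family converges.

The estimates $|X_\pm^\eps-ct-x_\pm^\eps|\le Ce^{-\sigma t}$ are uniform in $\eps$, and $Z(\eps)\to0$, so the constants $x_\pm^\eps$ also converge. The estimates of Section 2 for $u$ and $L_\pm$ now pass to the limit pointwise. Those for $L_\pm'$ pass to the limit after integration over arbitrary time intervals, and hence hold almost everywhere.

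\end{document}
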